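\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\Hb}{H_{\rm b}}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A Simple Achievability Proof for the Compound Channel with Noncausal State Information at the Encoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Nair--El Gamal--Chia lower bound on the capacity of the compound channel with discrete memoryless state known noncausally to the encoder. The encoder samples the auxiliary sequences in four pieces, each by a race among exponential labels, and the decoders recognize the message by the small labels of the winners. The analysis consists of one integral, the weak law of large numbers, and a union bound. It needs no covering, mutual covering, or Poisson matching lemma, and no Fourier--Motzkin elimination.
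\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a sender who knows the entire state sequence of a channel in advance, but does not know which of two transition laws is in force. Coding for this compound channel amounts to conveying one message to both receivers of a discrete memoryless broadcast channel (DM-BC) with DM state, and we work with the latter formulation.

With a single receiver, the capacity is the maximum of $I(W;Y)-I(W;S)$, by the theorem of Gelfand and Pinsker~\cite{GP}. Asking both receivers to decode the same auxiliary codeword gives the rate~\cite{MDT}
\begin{equation}\label{eq:GP}
R_{\rm GP}=\max_{p(w|s),\,x(w,s)}\ \min_{j=1,2}\ \bigl(I(W;Y_j)-I(W;S)\bigr).
\end{equation}
Nair, El Gamal, and Chia~\cite{NEC}, and independently Piantanida and Shamai~\cite{PS}, improved on this rate by giving each receiver an additional auxiliary random variable.

\begin{theorem}[{\cite[Theorem 1]{NEC}}]\label{thm:main}
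For a pmf $p(w,u,v|s)$ and a function $x(w,u,v,s)$, let
\[
A_1=I(W,U;Y_1)-I(W,U;S),\qquad A_2=I(W,V;Y_2)-I(W,V;S),\qquad J=I(U;V|W,S).
\]
The common message capacity $C$ of a DM-BC with DM state known noncausally to the encoder satisfies
\[
C\ \ge\ \max_{p(w,u,v|s),\,x(w,u,v,s)}\min\Bigl\{A_1,\ A_2,\ \tfrac12(A_1+A_2-J)\Bigr\}.
\]
\end{theorem}

The proof in~\cite{NEC} covers the state with $W^n$ and then searches two satellite codebooks for a jointly typical pair $(U^n,V^n)$. It shows by a second moment calculation that the search succeeds, applies the packing lemma, and eliminates three codebook rates from six inequalities. The argument outlined in~\cite{PS} is similar.

Several later techniques can be adapted to this problem. Likelihood coders~\cite{YAG} and the one-shot mutual covering lemma~\cite{LCV} replace the second moment calculation by other estimates on a product codebook, but keep the codebook rates and their elimination. Closest to our proof is the work based on exponential races. Li and El Gamal~\cite{LE} use races to prove the strong functional representation lemma. They combine it with the channel coding theorem to recover the Gelfand--Pinsker rate, and they apply it successively, with time sharing, to multiple description coding. Li and Anantharam~\cite{LA} let the decoder run a second race, which they compare with the encoder's through the Poisson matching lemma. Liu and Li~\cite{LL} add a refinement lemma to decode several auxiliaries together. Each of these three arguments has to bound the rank of the encoder's winner in a different ordering of the same labels.

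Our observation is that Theorem~\ref{thm:main} requires no such bound. The winner of a race has a label about as small as its own probability, and the exponent of that probability is essentially a constant known to the decoders. A fixed threshold on the labels is therefore enough. Moreover, threshold tests for different races are independent under a wrong message, so several auxiliaries are no harder to handle than one. We sample $W^n$, then an initial part of $U^n$, then $V^n$, and then the rest of $U^n$. The position of the cut divides the penalty $J$ between the receivers in any desired proportion.

The ingredients of this proof are not new. Encoding by a race comes from~\cite{LE,LA}. Detecting the winners by their labels is the principle of Aaronson's watermark for language models; see~\cite[Section 2.5]{KTHL}. The cut is time sharing between two encoding orders, arranged as in rate-splitting multiple access~\cite{GRUW}, and writing rates as differences of conditional entropies is familiar from random binning~\cite{OSRB}. What we contribute is a combination in which all the supporting lemmas drop out.

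Section~\ref{sec:scheme} contains the definitions and the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:example}, which the proof does not use, revisits the example of~\cite{NEC} in which the bound exceeds~\eqref{eq:GP}. Our notation is that of~\cite{EK}. All alphabets are finite and logarithms are to base 2.

\section{Achievability Scheme}\label{sec:scheme}
The channel $p(y_1,y_2|x,s)$ is memoryless, and the state sequence $S^n$ is i.i.d.\ with pmf $p(s)$. The message $M$ is independent of $S^n$ and uniform on $\{1,\dots,\lceil 2^{nR}\rceil\}$. A code is specified by deterministic maps $x^n(m,s^n)$, $\hat m_1(y_1^n)$, and $\hat m_2(y_2^n)$, and it is in error when either estimate differs from $M$. The capacity $C$ is the supremum of the rates $R$ at which the probability of error can be made to vanish as $n\to\infty$.

Fix $p(w,u,v|s)$, $x(w,u,v,s)$, and a rate $0<R<\min\{A_1,A_2,\frac12(A_1+A_2-J)\}$. If there is no such rate, there is nothing to prove. Put
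\[
\lambda=\frac{A_2-R}{A_1+A_2-2R}\in(0,1).
\]
The denominator exceeds $J$, so $\lambda J<A_2-R$ and $(1-\lambda)J<A_1-R$. Choose $\e>0$ such that
\[
A_1-(1-\lambda)J\ \ge\ R+5\e,\qquad A_2-\lambda J\ \ge\ R+5\e .
\]

Let $k=\lfloor\lambda n\rfloor$, and cut $(w^n,u^n,v^n)$ into the four pieces $t_1,\dots,t_4$ below. The chain rule gives
\begin{equation}\label{eq:chain}
\prod_{i=1}^n p(w_i,u_i,v_i|s_i)=\prod_{j=1}^4 q_j(t_j|s^n,t^{j-1}),
\end{equation}
where the conditional pmfs $q_j$ and their limiting entropies $h_j$ per channel use are
\begin{align*}
t_1&=w^n, & q_1&=\textstyle\prod_{i\le n}p(w_i|s_i), & h_1&=H(W|S),\\
t_2&=u^k, & q_2&=\textstyle\prod_{i\le k}p(u_i|w_i,s_i), & h_2&=\lambda H(U|W,S),\\
t_3&=v^n, & q_3&=\textstyle\prod_{i\le k}p(v_i|w_i,u_i,s_i)\prod_{i>k}p(v_i|w_i,s_i), & h_3&=H(V|W,S)-\lambda J,\\
t_4&=u_{k+1}^n, & q_4&=\textstyle\prod_{i>k}p(u_i|w_i,v_i,s_i), & h_4&=(1-\lambda)\bigl(H(U|W,S)-J\bigr).
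\end{align*}
(Conditional pmfs given events of probability zero are chosen arbitrarily.) Receiver 1 will test pieces 1, 2, and 4, and receiver 2 will test pieces 1 and 3. Let $g_1=H(W,U|Y_1)$ and $g_2=H(W,V|Y_2)$. Since $A_1=H(W,U|S)-g_1$ and $A_2=H(W,V|S)-g_2$,
\begin{equation}\label{eq:rates}
\begin{aligned}
h_1+h_2+h_4-g_1&=A_1-(1-\lambda)J\ \ge\ R+5\e,\\
h_1+h_3-g_2&=A_2-\lambda J\ \ge\ R+5\e .
\end{aligned}
\end{equation}

\subsection*{Codebook generation}
\begin{itemize}
\item For every message $m$, every $j\in[1:4]$, and every possible value $t$ of the $j$th piece, independently draw a \emph{label} $Z_j(m,t)$ from the exponential distribution with mean 1.
\item Let $\Cc_j(m)=\{t: Z_j(m,t)\le 2^{-n(h_j-\e)}\}$. Since $1-e^{-z}\le z$, every fixed $t$ satisfies
\begin{equation}\label{eq:sparse}
\P\{t\in\Cc_j(m)\}\le 2^{-n(h_j-\e)}.
\end{equation}
\end{itemize}

\subsection*{Encoding}
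\begin{itemize}
\item Knowing $m$ and $s^n$, the encoder runs four \emph{races}. For $j=1,2,3,4$ in turn, it sets
\[
t_j=\argmin_t\ \frac{Z_j(m,t)}{q_j(t|s^n,t^{j-1})}.
\]
Only values with a positive denominator compete, and ties are broken in a fixed order.
\item It reassembles the four winners into $(w^n,u^n,v^n)$ and sends $x(w_i,u_i,v_i,s_i)$ at time $i$.
\end{itemize}

\subsection*{Decoding}
The decoders form the lists
\begin{align*}
\Lc_1(y_1^n)&=\bigl\{(w^n,u^n):\textstyle\prod_i p(w_i,u_i|y_{1i})\ge 2^{-n(g_1+\e)}\bigr\},\\
\Lc_2(y_2^n)&=\bigl\{(w^n,v^n):\textstyle\prod_i p(w_i,v_i|y_{2i})\ge 2^{-n(g_2+\e)}\bigr\}.
\end{align*}
Because probabilities sum to one, these lists have at most $2^{n(g_1+\e)}$ and $2^{n(g_2+\e)}$ entries, respectively.
\begin{itemize}
\item Decoder 1 \emph{accepts} $m$ if some pair in its list has $w^n\in\Cc_1(m)$, $u^k\in\Cc_2(m)$, and $u_{k+1}^n\in\Cc_4(m)$.
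\item Decoder 2 \emph{accepts} $m$ if some pair in its list has $w^n\in\Cc_1(m)$ and $v^n\in\Cc_3(m)$.
\end{itemize}
A decoder that accepts exactly one message outputs it. Otherwise it declares an error.

\subsection*{Analysis of probability of error}
We use one standard identity. Let $q$ be a pmf on a finite set, let the $Z(t)$ be independent exponentials with mean 1, and let $T$ minimize $Z(t)/q(t)$. These ratios are independent exponentials with rates $q(t)$, so for $z\ge0$,
\begin{equation}\label{eq:race}
\P\{T=t,\ Z(T)>z\,q(T)\}=\int_z^\infty q(t)e^{-q(t)r}\prod_{t'\ne t}e^{-q(t')r}\,dr=q(t)\,e^{-z}.
\end{equation}
Taking $z=0$ shows that $T\sim q$. Taking $z=n$ and summing over $t$ shows that $\P\{Z(T)>n\,q(T)\}=e^{-n}$.

We average the probability of error over the labels. By symmetry we may condition on $M=1$. Denote the winners by $T_1,\dots,T_4$, and consider the events
\begin{align*}
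\Ec_{01}&=\{(W^n,U^n)\notin\Lc_1(Y_1^n)\ \text{ or }\ (W^n,V^n)\notin\Lc_2(Y_2^n)\},\\
\Ec_{02}&=\{T_j\notin\Cc_j(1)\ \text{ for some } j\in[1:4]\},\\
\Ec_{d}&=\{\text{decoder $d$ accepts some } m\ne1\},\qquad d=1,2.
\end{align*}
If none of them occurs, each decoder accepts message 1 and no other.

The labels $Z_j(1,\cdot)$ are independent of $(S^n,T^{j-1})$, which is determined by the state and the labels of the earlier races. Thus~\eqref{eq:race} applies to the $j$th race conditionally on $(S^n,T^{j-1})$, and $T_j$ has conditional pmf $q_j$. By~\eqref{eq:chain} and the memorylessness of the channel, the tuples $(S_i,W_i,U_i,V_i,Y_{1i},Y_{2i})$ are \emph{exactly} i.i.d.\ with the chosen single-letter pmf. The weak law of large numbers now gives $\P(\Ec_{01})\to0$.

Next, let $Q_j=q_j(T_j|S^n,T^{j-1})$. The same law, applied separately to the positions $i\le k$ and $i>k$, gives $-\frac1n\log Q_j\to h_j$ in probability. Hence
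\[
\P(\Ec_{02})\le\sum_{j=1}^4\Bigl(\P\{Z_j(1,T_j)>nQ_j\}+\P\{nQ_j>2^{-n(h_j-\e)}\}\Bigr)=4e^{-n}+o(1)\to0 .
\]

Finally, the labels of the messages $m\ne1$ play no part in the transmission, so they are independent of the outputs. Condition on $Y_1^n$ and fix one such message and one pair in the list. The three membership tests involve three different labels, and are therefore independent. There are at most $2^{nR}$ wrong messages, so the union bound with~\eqref{eq:sparse} and~\eqref{eq:rates} gives
\[
\P(\Ec_1)\le 2^{nR}\;2^{n(g_1+\e)}\;2^{-n(h_1+h_2+h_4-3\e)}\le2^{-n\e}.
\]
The same count for the two tests of decoder 2 gives
\[
\P(\Ec_2)\le 2^{nR}\;2^{n(g_2+\e)}\;2^{-n(h_1+h_3-2\e)}\le2^{-n\e}.
\]

The average probability of error thus tends to zero. For each $n$, some realization of the labels does at least as well as the average, and it defines a deterministic code. Hence $C\ge R$, which proves Theorem~\ref{thm:main}. \hfill$\square$

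\medskip
\noindent{\em Remarks}:
\begin{enumerate}
\item At each position, whichever of $U_i$ and $V_i$ is sampled second loses $J$ bits of conditional entropy, and the corresponding receiver loses $J$ bits of rate. The three terms of the theorem express the best way to share this loss:
\[
\max_{0\le\lambda\le1}\min\{A_1-(1-\lambda)J,\ A_2-\lambda J\}=\min\Bigl\{A_1,\ A_2,\ \tfrac12(A_1+A_2-J)\Bigr\}.
\]
\item The encoder never searches for a compatible pair $(U^n,V^n)$, which is why no mutual covering estimate appears. Its output has exactly the intended distribution, which is why no conditional typicality lemma is needed to pass through the channel.
\item Fixed thresholds suffice because Theorem~\ref{thm:main} concerns only the asymptotic rate. The finer tools of~\cite{YAG,LCV,LA,LL} also yield refined nonasymptotic bounds, which we do not attempt to match.
\end{enumerate}

\section{Example}\label{sec:example}
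The following channel is from~\cite{NEC}. All its alphabets are binary, the state is uniform, and
\[
Y_1=\max\{X,S\},\qquad Y_2=\min\{X,S\}.
\]
Thus the input reaches only receiver 1 when $S=0$, and only receiver 2 when $S=1$. Take $X$ uniform and independent of $S$, $W$ constant, $U=Y_1$, and $V=Y_2$. Then $X$ is a function of $(U,V,S)$, $A_1=A_2=1/2$, and $J=0$, so Theorem~\ref{thm:main} gives $C\ge1/2$. In contrast,
\[
R_{\rm GP}=\log(4/3)\approx0.415 .
\]
This value is obtained in~\cite{NEC} by symmetrization and a sequence of relaxations. The Appendix derives it from a single tangent line to the binary entropy function.

\section{Conclusion}
We proved the lower bound of~\cite{NEC} by sampling the auxiliary sequences in four successive races and comparing the labels with fixed thresholds. The identity~\eqref{eq:race} takes the place of the covering, mutual covering, and conditional typicality arguments, and an explicit cut point takes the place of Fourier--Motzkin elimination.

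\begin{thebibliography}{99}
\bibitem{GP} S.~I. Gelfand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp.~19--31, 1980.
\bibitem{MDT} P.~Mitran, N.~Devroye, and V.~Tarokh, ``On compound channels with side information at the transmitter,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\bibitem{NEC} C.~Nair, A.~El Gamal, and Y.-K. Chia, ``An achievability scheme for the compound channel with state noncausally available at the encoder,'' arXiv:1004.3427, 2010.
\bibitem{PS} P.~Piantanida and S.~Shamai, ``On the capacity of compound state-dependent channels with states known at the transmitter,'' in \emph{Proc. IEEE ISIT}, 2010, arXiv:1004.4917.
\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE ISIT}, 2013, arXiv:1303.0696.
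\bibitem{LCV} J.~Liu, P.~Cuff, and S.~Verd\'u, ``One-shot mutual covering lemma and Marton's inner bound with a common message,'' in \emph{Proc. IEEE ISIT}, 2015, arXiv:1504.04092.
\bibitem{LE} C.~T. Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018, arXiv:1701.02827.
\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, 2021, arXiv:1812.03616.
\bibitem{LL} Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.
\bibitem{KTHL} R.~Kuditipudi, J.~Thickstun, T.~Hashimoto, and P.~Liang, ``Robust distortion-free watermarks for language models,'' arXiv:2307.15593, 2023.
\bibitem{GRUW} A.~J. Grant, B.~Rimoldi, R.~L. Urbanke, and P.~A. Whiting, ``Rate-splitting multiple access for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~3, pp.~873--890, 2001.
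\bibitem{OSRB} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.
\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}

\appendix[The value of $R_{\rm GP}$ in the example]
The binary entropy function $\Hb$ is concave, so it lies below its tangent at $1/4$:
\begin{equation}\label{eq:tangent}
\Hb(r)\le\log(4/3)+r\log3,\qquad 0\le r\le1 .
\end{equation}
Fix $p(w|s)$ and $x(w,s)$, and define three functions of $W$:
\[
\rho=\P\{S=0|W\},\qquad a=1-x(W,0),\qquad b=x(W,1).
\]
Then $\P\{Y_1=0|W\}=a\rho$ and $\P\{Y_2=1|W\}=b(1-\rho)$, with $a,b\in\{0,1\}$. Write
\[
I(W;Y_j)-I(W;S)=H(Y_j)-1+H(S|W)-H(Y_j|W)
\]
and bound $H(Y_j)$ by~\eqref{eq:tangent}. This gives
\begin{align*}
I(W;Y_1)-I(W;S)&\le\log(2/3)+\E\bigl[a\rho\log3+(1-a)\Hb(\rho)\bigr],\\
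I(W;Y_2)-I(W;S)&\le\log(2/3)+\E\bigl[b(1-\rho)\log3+(1-b)\Hb(\rho)\bigr].
\end{align*}
Depending on $(a,b)$, the two bracketed expressions add up to
\[
2\Hb(\rho),\qquad \Hb(\rho)+(1-\rho)\log3,\qquad \Hb(\rho)+\rho\log3,\qquad\text{or}\qquad\log3 .
\]
Each of these is at most 2. For the middle two, use~\eqref{eq:tangent} with $r=\rho$ and $r=1-\rho$. The smaller of the two rates is at most their average, so $R_{\rm GP}\le\log(2/3)+1=\log(4/3)$.

For equality, take the maximizer found in~\cite{NEC}: $W$ is uniform on three values, with $(\rho,a,b)$ equal to $(\frac12,0,0)$, $(\frac14,0,1)$, and $(\frac34,1,0)$. Then $S$ is uniform, and $\P\{Y_1=0\}=\P\{Y_2=1\}=1/4$, so both bounds above are tight. Each expectation equals $\frac13\bigl(1+\Hb(\frac14)+\frac34\log3\bigr)=1$, and both rates equal $\log(4/3)$.

\end{document}
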